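\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\Sigma}

\title{Optimal Inference in High-dimensional Single-Index Models\\
with Unknown Design Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference for one regression coefficient in a high-dimensional
single-index model when neither the link nor the design covariance is known.
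Let $s_\beta$ and $s_\omega$ be the sparsities of the coefficient vector and of
the relevant column of the precision matrix. We give a polynomial-time estimator
with error of order $n^{-1/2}+\min(s_\beta,s_\omega)\log p/n$, which is
asymptotically normal when $\min(s_\beta,s_\omega)\log p=o(\sqrt n)$. The denser
of the two vectors is unrestricted, the link is arbitrary, and the response needs
only $2+\alpha$ moments. If the design is Gaussian and also $s_\beta\log p=o(n)$,
a refinement attains the semiparametric efficiency bound. This holds for every
link that is correlated with the index, smooth or not, and for every
well-conditioned covariance. Neither sparsity condition can be relaxed when
$p\ge n^{1+\epsilon}$.
\end{abstract}

\noindent\textbf{Keywords:} debiased inference, semiparametric efficiency,
exponential weights, control variates

\section{Introduction and Background}

In a single-index model the response depends on the covariates through one linear
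combination and an unknown link. In fixed dimension, efficient estimators are
known under smoothness conditions (Delecroix et al., 2003; Ma and Zhu, 2013).
For elliptically symmetric designs, least squares recovers the direction of the
index whatever the link (Brillinger, 1982; Li and Duan, 1989). Eftekhari, Banerjee
and Ritov (2021), henceforth EBR, combined this fact with the debiased lasso
(Zhang and Zhang, 2014; van de Geer et al., 2014) to obtain asymptotically normal
estimators for $p>n$. When the covariance is unknown, they require a subgaussian
response, and they require \emph{both} the coefficient vector and a column of the
precision matrix to have $o(\sqrt n/\log p)$ nonzero entries. They leave open
whether the second sparsity condition is needed. For differentiable links they
reduce the variance by a Hermite expansion, without deriving an efficiency bound.

More is known for the Gaussian linear model. There it suffices that one of the
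two vectors be this sparse, and this is necessary (Cai and Guo, 2017; Javanmard
and Montanari, 2018; Bellec and Zhang, 2022; Bradic et al., 2022). Bradic et
al.\ (2025) allow approximate sparsity and non-Gaussian data, taking the sparse
regression to be a conditional mean; see also Liu et al.\ (2023) for treatment
effects. These results do not cover the single-index model, whose linear
approximation error has nonzero conditional mean. The theory of B\"uhlmann and van
de Geer (2015) allows such errors but needs a sparse precision matrix.
Efficiency is incompletely understood even in the linear model. Bellec and Zhang
(2022) attain the classical bound when the precision column has sparsity
$o(n/\log p)$ or $\ell_1$ norm $o(\sqrt{n/\log p})$. For denser columns, van de
Geer (2019) shows that the classical bound can be beaten, and proves efficiency
for special covariance matrices.

For single-index models, Bellec (2022) and Sawaya et al.\ (2024) treat the regime
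where $p/n$ converges. Xu et al.\ (2026) attain the efficiency bound under Gaussian
design with independent errors and a $C^6$ link. For $p>n$ they rely on a
screening step that retains the support.

We observe $n$ independent copies of $(x,y)\in\R^p\times\R$, with $p\ge n$. The
single-index model is
\begin{equation}\label{model}
y=f(\xi),\qquad \xi=x^T\tau,\qquad \tau^T\Sigma\tau=1,\qquad \Sigma=\E[xx^T],
\end{equation}
where $f$ is a random function independent of $x$. Define
\[
\beta=\Sigma^{-1}\E[xy],\qquad \omega=\Sigma^{-1}\e_1 .
\]
If $x$ is elliptically symmetric, then $\beta=\E[\xi y]\,\tau$. As in EBR, the
target is $\beta_1$. Our standing assumption is the following.
\begin{itemize}
\item[(A)] For constants $K\ge1$ and $\alpha\in(0,1]$, the vector $x$ is centered,
the eigenvalues of $\Sigma$ lie in $[1/K,K]$, $\|x^Tu\|_{\psi_2}\le K\|u\|_2$ for
all $u$, and $\E|y|^{2+\alpha}\le K$.
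\end{itemize}
It implies $\|\beta\|_2\le K$ and $\|\omega\|_2\le K$.

\medskip\noindent\textbf{Notation.} The law of $(x,y)$ may change with $n$.
Unless stated otherwise, the constants $c,C$ depend only on $K$ and $\alpha$. We
write $\ip uv=u^T\Sigma v$, with norm $\|\cdot\|_\Sigma$, and $Z$ denotes a
standard normal variable. With $\lambda=\sqrt{\log p/n}$, sparsity is measured by
\[
s(v)=1\vee\sum_j\min(1,|v_j|/\lambda)\le 1\vee\|v\|_0,\qquad
s_\beta=s(\beta),\quad s_\omega=s(\omega).
\]
Splitting the coordinates at $\lambda$ gives
\begin{equation}\label{l1}
\|v\|_1\le\sqrt{s(v)}\,\|v\|_2+s(v)\lambda .
\end{equation}

We address two questions.
\begin{itemize}
\item For which $(s_\beta,s_\omega)$ is $\sqrt n$-normal inference on $\beta_1$
possible?
\item What is the smallest asymptotic variance, and when can it be attained?
\end{itemize}
Section~\ref{sec:rate} shows that $\min(s_\beta,s_\omega)\log p=o(\sqrt n)$
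suffices for the first task, for every law satisfying (A).
Section~\ref{sec:eff} finds the efficiency bound under Gaussian design and
attains it when also $s_\beta\log p=o(n)$. Section~\ref{sec:lower} shows that both
conditions are necessary. The proofs are in the appendix.

\section{Inference without a Sparse Precision Matrix}\label{sec:rate}

\subsection{Background on Debiasing}

For fixed vectors $\hat\beta,\hat\omega$, put
$U=(x^T\hat\omega)(y-x^T\hat\beta)$. Since $\ip\omega u=u_1$ for every $u$,
\begin{equation}\label{bias}
\hat\beta_1+\E U-\beta_1=-\ip{\hat\omega-\omega}{\hat\beta-\beta}.
\end{equation}
When $\omega$ is dense it cannot be estimated. The usual remedy (Javanmard and
Montanari, 2014) is to choose $\hat\omega$ so that $\hat\Sigma\hat\omega$ is close
to $\e_1$ in sup norm, where $\hat\Sigma$ is the sample covariance. The weights
then depend on the whole design. This is harmless for errors with conditional mean
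zero, but in model \eqref{model} the residual $y-x^T\beta$ depends on $x$.

We instead make $\|\Sigma(\hat\omega-\omega)\|_\infty$ and
$\|\Sigma(\hat\beta-\beta)\|_\infty$ of order $\lambda$ for the \emph{population}
covariance, using a training sample only. We call such estimates balanced.
Section~\ref{sec:pilot} shows that balance needs no sparsity, and that it is
compatible with the usual $\ell_1$ rate for a sparse target. H\"older's inequality
can then be applied to \eqref{bias} in whichever direction is better.

\subsection{Inference on $\beta$ when $\Sigma$ is Unknown}

Choose $\kappa=\kappa_n\ge1$ and put
\[
m=\lfloor n/(4\kappa)\rfloor,\qquad \eta=\sqrt{\log p/m},\qquad N=n-2m .
\]
We assume throughout that $\kappa\log p\le cn$ for a small enough $c$. Then $\eta$
is small and $2\sqrt\kappa\lambda\le\eta\le3\sqrt\kappa\lambda$. Compute $\hat\beta$
and $\hat\omega$ from the first $2m$ observations, the training sample, by
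Algorithm~\ref{alg1} below. Let $\EN$ denote the average over the other $N$
observations, and set
\[
\tilde\beta_1=\hat\beta_1+\EN U .
\]

\begin{theorem}\label{thm:rate}
Suppose that (A) holds.
\begin{enumerate}
\item[(a)] Let $\kappa=1$ and $\delta>0$. With probability at least $1-\delta-C/p$,
\[
|\tilde\beta_1-\beta_1|\le \frac{C}{\sqrt{\delta n}}
+C\min(s_\beta,s_\omega)\frac{\log p}{n}.
\]
\item[(b)] Suppose that $\kappa^4\min(s_\beta,s_\omega)\log p=o(\sqrt n)$. Then
\begin{equation}\label{normal}
\sqrt n(\tilde\beta_1-\beta_1)=\nu_n\Xi_n+o_p(1),\qquad
\Xi_n\to_d N(0,1),\qquad \hat\nu_n^2-\nu_n^2\to_p0 .
\end{equation}
Here $\nu_n^2\le C$ is $n/N$ times the variance of $U$ given the training sample,
and $\hat\nu_n^2$ is $n/N$ times the sample variance of $U$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Discussion of the Assumptions.}
\begin{enumerate}
\item Either of $\beta$ and $\omega$ may be fully dense, and the estimator is not
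told which. With $\kappa=1$ it uses no information about sparsity. This answers
the question of EBR, and replaces the maximum of the two sparsities in their
theorem by the minimum.
\item The proof uses neither \eqref{model} nor symmetry of the design. The theorem
thus covers the best linear predictor in any misspecified model with subgaussian
covariates. Symmetry serves only to make $\beta$ proportional to $\tau$.
\item If $\nu_n$ stays away from zero, \eqref{normal} gives asymptotically exact
Wald intervals. If $\kappa\to\infty$ and
$\kappa^4\max(s_\beta,s_\omega)\log p=o(n)$, both pilots are consistent. Then
$\nu_n^2=\E[(x^T\omega)^2(y-x^T\beta)^2]+o_p(1)$, which is the variance in EBR.
\end{enumerate}

\subsection{Balanced Pilot Estimators}\label{sec:pilot}

Both targets solve $\Sigma v=\E b$ for an observed vector $b$. For $v=\beta$ take
$b=xy$, and for $v=\omega$ take $b=\e_1$. Let $T$ clip each coordinate of a vector
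to $[-1/\eta,1/\eta]$, and let $A$ be a large constant depending on $K$ and
$\alpha$.

\begin{algo}[Balanced estimate of $v$]\label{alg1}\leavevmode
\begin{enumerate}
\item On observations $1,\dots,m$, form $\hat\Sigma=m^{-1}\sum x_ix_i^T$ and
$\hat b=m^{-1}\sum T(b_i)$. Let $v^D$ minimize $\|u\|_1$ subject to
$\|\hat\Sigma u-\hat b\|_\infty\le A\eta$ and $\|u\|_2\le K$. Put $v^0=v^D$ if $v^D$
exists and $\|v^D\|_1\le1/(\kappa^2\eta)$. Otherwise put $v^0=0$.
\item Relabel the next $m$ observations as $t=1,\dots,m$. For each radius
$R=2^{-k}/(\kappa\eta)$, with integer $0\le k\le\log_2n$, start from $S_0=0$ and
iterate
\begin{align*}
u_{t,j}&=\frac{\sinh(\eta S_{t-1,j})}{\sum_l\cosh(\eta S_{t-1,l})},&
\delta_t&=\text{projection of $Ru_t$ on }\{u:\|u\|_2\le2K^2\},\\
g_t&=T\big(b_t-x_tx_t^T(v^0+\delta_t)\big),& S_t&=S_{t-1}+g_t .
\end{align*}
\item Select the smallest $R$ with $\|S_m\|_\infty\le A\kappa\eta m$, or the
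largest $R$ if there is none. Return $\hat v=v^0+m^{-1}\sum_t\delta_t$ for this
$R$.
\end{enumerate}
\end{algo}

\begin{prop}\label{prop:pilot}
Under (A) we always have $\|\hat v\|_2\le3K^2$. With probability at least $1-C/p$,
\begin{enumerate}
\item[(i)] $\|\Sigma(\hat v-v)\|_\infty\le C\kappa\eta$;
\item[(ii)] $\|\hat v-v\|_1\le C\kappa^2\eta\,s(v)$;
\item[(iii)] $\|\hat v\|_1\le2/(\kappa\eta)$ and $\ip{\hat v}{\hat v-v}\le C/\kappa$.
\end{enumerate}
\end{prop}

\begin{remark}
Step 1 is a Dantzig selector (Cand\`es and Tao, 2007). Step 2 is an exponentiated
gradient method (Kivinen and Warmuth, 1997), analyzed in the manner of Blackwell
(1956). Predictable iterates are used for debiasing by Deshpande et al.\ (2019).
Property (i) is a form of multiaccuracy (Kim et al., 2019). Together, (i) and
(iii) are close to the ``eligible pairs'' of van de Geer (2019), which here are
produced from data for every $\Sigma$. Step 2 costs $O(np\log n)$ operations.
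\end{remark}

\section{Efficient Inference}\label{sec:eff}

Now let $x$ be Gaussian and let \eqref{model} hold. The link enters through the
law $Q$ of $(\xi,y)$, or its weak limit if the link changes with $n$. Under $Q$,
define
\[
\mu=\E[\xi y],\qquad \mu_3=\E[(\xi^3-3\xi)y]/\sqrt6,\qquad e=y-\E[y\mid\xi].
\]
Let $\varphi_1,\varphi_2,\dots$ enumerate the functions
\[
(y,t)\mapsto\frac{\cos(k_1y+k_2t)}{1+k_2^2},\qquad
(y,t)\mapsto\frac{\sin(k_1y+k_2t)}{1+k_2^2},\qquad k_1,k_2\text{ rational}.
\]
Their linear span $\mathcal T$ is dense in $L^2(Q)$. A prime denotes $\partial_t$.
Following Huber (1964), define the Fisher information of the link by
\[
I=\sup_{\varphi\in\mathcal T}\frac{D(\varphi)^2}{\E\varphi(y,\xi)^2}\in[0,\infty],
\qquad D(\varphi)=\E[\xi\varphi(y,\xi)-\varphi'(y,\xi)],
\]
with $0/0=0$. If $y$ has a smooth conditional density $q(y\mid t)$, integration by
parts gives the usual $I=\E(\partial_t\log q)^2$. The definition itself needs no
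regularity.

The design enters through
\[
\Omega^*=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\
\sup\{2h_1-h^T\Sigma h:\ \|h\|_1\le\epsilon/\lambda\}.
\]
Since $2h_1-h^T\Sigma h=\omega_1-\|h-\omega\|_\Sigma^2$, we have
$\Omega^*\le\limsup_n(\Sigma^{-1})_{11}$. Equality holds if $\lambda\|\omega\|_1\to0$,
and hence, by \eqref{l1}, if $s_\omega\log p=o(n)$.

Our estimator works in the plane spanned by $\hat\beta$ and $\hat\omega$. The
response depends on the two corresponding covariates through an exact
single-index model, whatever the errors of the pilots. We subtract from $U$
statistics whose mean is zero in every such model. The use of a growing set of
moment conditions to reach a bound goes back to Chamberlain (1987). Put
$\chi_j(t)=\varphi_j(0,t)$ and $J=\lfloor\log n\rfloor$.

\begin{algo}[Efficient estimator]\label{alg2}\leavevmode
\begin{enumerate}
\item Give $\R^N$ the inner product defined by $\EN$, and consider the span of
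$(x_i^T\hat\beta)_i$ and $(x_i^T\hat\omega)_i$. Write the projection of $(y_i)_i$ on
it as $\hat\mu\hat\xi$, with $\hat\mu\ge0$ and $\EN\hat\xi^2=1$. Let $\hat w$ be a
unit vector of the span orthogonal to $\hat\xi$, or zero if the span is a line.
Put $\hat z=y-\hat\mu\hat\xi$.
\item For $j\le J$, with $\varphi_j$ and $\varphi_j'$ evaluated at $(y,\hat\xi)$,
define the controls
\begin{align*}
\hat C_j&=\hat w\big\{\varphi_j-\EN[\hat\xi\varphi_j]\,\hat\xi
-\EN[\hat\xi\varphi_j-\hat w^2\varphi_j']\,\hat z/\hat\mu\big\},\\
\hat C_{J+j}&=\chi_j(\hat\xi)-\E\chi_j(Z)-\tfrac12\E[Z\chi_j'(Z)](\hat\xi^2-1).
\end{align*}
\item Put $\hat\theta=(\EN[\hat C\hat C^T]+J^{-1}\mathrm{Id})^{-1}
\EN[\hat C(U-\EN U)]$. Return
$\tilde\beta_1^{\,\rm eff}=\hat\beta_1+\EN[U-\hat\theta^T\hat C]$, and let
$\hat\nu_n^2$ be the sample variance of $U-\hat\theta^T\hat C$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:eff}
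Suppose that (A) and \eqref{model} hold with $x\sim N(0,\Sigma)$, and that
\begin{enumerate}
\item $\min(s_\beta,s_\omega)\log p=o(\sqrt n)$ and $s_\beta\log p=o(n)$;
\item the law of $(\xi,y)$ converges weakly to $Q$, with $\mu>0$, and
$\tau_1\to\tau_*$.
\end{enumerate}
Let $\kappa\to\infty$ so slowly that both parts of condition 1 remain true with
their left sides multiplied by $\kappa^4$. Then $\tilde\beta_1^{\,\rm eff}$
satisfies \eqref{normal} with $\nu_n^2\le V+o_p(1)$, where
\begin{equation}\label{V}
V=\frac{\mu^2(\Omega^*-\tau_*^2)}{I}+\tau_*^2\big(\E[\xi^2e^2]+3\mu_3^2\big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:lower}(a) shows that $V$ is the local asymptotic minimax bound.
Its three terms come from the direction of $\tau$, the link, and the variance of
the index. The sign of $\mu$ is a convention, so condition 2 excludes only
$\mu=0$. The same proof gives two variants.

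\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item[(a)] (Known $\Sigma$.) Take $\hat\omega=\omega$ and add the control
$(x^T\hat\beta)^2/\|\hat\beta\|_\Sigma^2-1$. Theorem~\ref{thm:eff} then holds
without the condition on $\min(s_\beta,s_\omega)$, and with $V$ replaced by
$\mu^2(\limsup_n\omega_1-\tau_*^2)/I+\tau_*^2\E[\xi^2e^2]$.
\item[(b)] (Elliptical designs.) Let $x$ be elliptically symmetric instead of
Gaussian. Suppose that $(\xi,w,y)$ converges in law, where $w=x^Th$ for any $h$
with $\|h\|_\Sigma=1$ and $\ip h\tau=0$. Keep only the controls
$\hat C_1,\dots,\hat C_J$. Theorem~\ref{thm:eff} then holds with $V$ replaced by
\[
\mu^2(\Omega^*-\tau_*^2)\inf_{\varphi\in\mathcal T}
\frac{\E[w^2(\varphi-\E[\xi\varphi]\xi)^2]}{(\E[\xi\varphi-w^2\varphi'])^2}
+\tau_*^2\E[\xi^2(y-\mu\xi)^2].
\]
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with the Hermite estimator]
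For known $\Sigma$, the Hermite estimator of EBR needs a differentiable link and
$\|\beta\|_0=o(n/\log^2p)$. Its variance is
$(\omega_1-\tau_1^2)\E e^2+\tau_1^2\E[\xi^2e^2]$. Lemma~\ref{lem:score} shows that
$\mu^2/I\le\E e^2$, with equality only if the score of the link is proportional to
$e$. So Corollary~\ref{cor}(a) is never worse, and it holds for every link and for
$s_\beta=o(n/\log p)$.
\end{remark}

\noindent\textbf{Examples.}
\begin{itemize}
\item For the link $y=5\sin\xi+0.1Z$ simulated by EBR, with $Z$ independent of
$\xi$, we find $\mu^2/I=\E e^2/\cosh1\approx0.65\,\E e^2$.
\item In one-bit compressed sensing, $y$ is the sign of $\xi$, flipped with a
probability below $1/2$. The density of $\xi$ given $y$ has a jump, so $I=\infty$
by Lemma~\ref{lem:score}. A null coefficient is then estimated with error
$o_p(n^{-1/2})$, although the estimator does not know the link.
\item For a linear link with $N(0,\sigma^2)$ noise, $V=\sigma^2\Omega^*$. This
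extends the efficiency results of van de Geer (2019) and Bellec and Zhang (2022)
to every well-conditioned unknown $\Sigma$, in the model defined by condition 1.
\end{itemize}

\subsection{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(a)] Let the laws $(P_n)$ satisfy the assumptions of Theorem~\ref{thm:eff},
with $(\xi,y)\sim Q$ for all $n$. There is a family $\mathcal N$ of contiguous
sequences with the following properties. Its members satisfy those assumptions,
for modified $K$ and $\alpha$, with the same $V$ and a common $\kappa$. For all
estimators $T_n$ and all $r>0$,
\[
\sup_{(P_n')\in\mathcal N}\limsup_n
P_n'\big(\sqrt n\,|T_n-\beta_1(P_n')|>r\big)\ge\p(\sqrt V|Z|>r).
\]
\item[(b)] Fix $\epsilon>0$, and let $1\le k\le n/\log p$ and
$k^2\le p^{1-\epsilon}$. Among Gaussian linear models satisfying (A) and
$\|\beta\|_0,\|\omega\|_0\le k+2$, there are a law and a mixture of laws whose values
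of $\beta_1$ differ by at least $c_\epsilon k\log p/n$, while the total variation
distance between their $n$-samples tends to zero.
\item[(c)] Fix $\epsilon,c_1>0$, and let $p\ge n^{1+\epsilon}$ and $\log p=o(n)$.
Consider $x\sim N(0,\mathrm{Id})$ and $y=x^T\beta+N(0,1)$, with
$\|\beta\|_0\le1+c_1n/\log p$ and $\|\beta\|_2\le1$. In this model $s_\omega=1$, and
\eqref{V} equals $1$. There is $c_2=c_2(\epsilon,c_1)>0$ such that, if
$\sqrt n(T_n-\beta_1)\to_dN(0,W)$ along all such sequences with
$\liminf\|\beta\|_2>0$, then $W\ge1+c_2$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:eff}, the estimator $\tilde\beta_1^{\,\rm eff}$ satisfies the
reverse of the inequality in (a). It is therefore locally asymptotically minimax.

Part (b) is known (Ren et al., 2015; Cai and Guo, 2017; Javanmard and Montanari,
2018), and we include the short proof for completeness. It shows that the rate in
Theorem~\ref{thm:rate}(a) is optimal. It also shows that no estimator satisfies
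\eqref{normal}, with bounded $\nu_n$, along all sequences of such models unless
$k\log p=o(\sqrt n)$. Indeed, otherwise along a subsequence $T_n$ would fall on the
correct side of the midpoint of the two values with probability bounded away from
$1/2$ from above, under both the law and the mixture. Part (c) shows that
efficiency requires $s_\beta\log p=o(n)$, even when $\Sigma$ is known.

\section{Conclusions}

For $p\ge n^{1+\epsilon}$, the two questions of the introduction have sharp
answers. Asymptotically normal inference at rate $\sqrt n$ is possible exactly
when $\min(s_\beta,s_\omega)\log p=o(\sqrt n)$. Under Gaussian design, the bound
\eqref{V} is attainable exactly when also $s_\beta\log p=o(n)$. These are the
thresholds of the Gaussian linear model, so an unknown and irregular link does not
change them.

The results have limits. The tuning constants depend on $K$ and $\alpha$, and exact
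efficiency requires $\kappa$ to grow slowly relative to the slack in the sparsity
conditions. When $p=n^{1+o(1)}$ our logarithmic factors need not be sharp. For
elliptical designs we prove an upper bound on the variance but no matching lower
bound. For other designs Theorem~\ref{thm:rate} concerns $\beta$, which need not be
proportional to $\tau$, and inference on $\tau$ is not addressed.

\appendix
\section{Proofs}

Write $L=\log p$, so that $m\eta^2=L$. We use the following restricted eigenvalue
bound (Loh and Wainwright, 2012, Lemma 1 and its proof). Under (A), if $m\ge CL$,
then with probability at least $1-2\exp(-cm)$,
\begin{equation}\label{RE}
u^T\hat\Sigma u\ge c\|u\|_2^2-C(L/m)\|u\|_1^2\qquad\text{for all }u\in\R^p .
\end{equation}

\subsection{Proof of Proposition \ref{prop:pilot}}

The bound $\|\hat v\|_2\le K+2K^2\le3K^2$ is immediate. By H\"older's inequality
there is $M=M(K,\alpha)$ with $\E(b_j-x_jx^Tu)^2\le M$ for all $j$ and all
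$\|u\|_2\le3K^2$. Put $A_0=4+2M$. For any variable $W$ with $\E W^2\le M$,
\begin{equation}\label{clip}
|\E T(W)-\E W|\le\eta M,\qquad \E T(W)^2\le M,\qquad
\E\exp(\pm\eta T(W))\le\exp(\pm\eta\E W+2M\eta^2).
\end{equation}
The last bound uses $\exp(r)\le1+r+r^2$ for $|r|\le1$.

\medskip\noindent\textbf{Step 1: the initial estimate.} Let $s=s(v)$ and
$\Delta=v-v^0$. We show that, with probability at least $1-C/p$,
\begin{equation}\label{init}
\|\Delta\|_1\le C\kappa^2s\eta .
\end{equation}
By \eqref{clip}, Markov's inequality and a union bound,
$\|\hat b-\Sigma v\|_\infty\le A_0\eta$ with probability at least $1-2p^{-2}$.
Bernstein's inequality gives $\|(\hat\Sigma-\Sigma)v\|_\infty\le C\eta$ with
probability at least $1-1/p$. On these events $v$ is feasible for large $A$, so
$\|v^D\|_1\le\|v\|_1$. We also assume \eqref{RE}.

Suppose first that $v^0=v^D$. The set $S=\{j:|v_j|>\lambda\}$ has at most $s$
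elements, and $\|v_{S^c}\|_1\le s\eta$. Hence
\[
\|\Delta\|_1\le2\|\Delta_S\|_1+2\|v_{S^c}\|_1\le2\sqrt s\|\Delta\|_2+2s\eta .
\]
Since $\|\hat\Sigma\Delta\|_\infty\le2A\eta$, inequality \eqref{RE} yields
\[
\|\Delta\|_1^2\le Cs\eta\|\Delta\|_1+Cs\eta^2\|\Delta\|_1^2+8s^2\eta^2 .
\]
If $Cs\eta^2\le1/2$, this gives \eqref{init}. Otherwise $\sqrt s\le C's\eta$, and
\eqref{init} follows from $\|\Delta\|_2\le2K$.

Suppose instead that $v^D$ was discarded. Then \eqref{l1} gives
$1/(\kappa^2\eta)<\|v\|_1\le K\sqrt s+s\eta$. This forces
$\sqrt s\,\eta\ge c/\kappa^2$, and so $\|\Delta\|_1=\|v\|_1\le C\kappa^2s\eta$.

\medskip\noindent\textbf{Step 2: one pass.} Condition on the first $m$
observations and fix $R$. Let $\E_{t-1}$ denote expectation given the past. The
vectors $u_t$ and $\delta_t$ are predictable, with $\|u_t\|_1\le1$ and
$\|\delta_t\|_1\le R$. Before clipping, $g_t$ has conditional mean
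$\bar g_t=\Sigma(\Delta-\delta_t)$. We claim that
\begin{equation}\label{black}
u_t^T\bar g_t\le R^{-1}\ip{\delta_t}{\Delta-\delta_t}.
\end{equation}
If $\delta_t=Ru_t$ this is an equality. Otherwise $\delta_t=ru_t$ with $0<r<R$, and
$\|\delta_t\|_2=2K^2$. Then $\|\delta_t\|_\Sigma\ge2K^{3/2}\ge\|\Delta\|_\Sigma$, so
$\ip{\delta_t}{\Delta-\delta_t}\le0$. The left side of \eqref{black} is this number
divided by $r$, and the claim follows.

Let $\Phi_t=\sum_j\cosh(\eta S_{t,j})$. For $|r|\le1$ we have
$\cosh(a+r)\le(1+r^2)\cosh a+r\sinh a$. With \eqref{clip}, this gives
\[
\E_{t-1}\Phi_t\le\Phi_{t-1}(1+\eta u_t^T\bar g_t+2M\eta^2)
\le\Phi_{t-1}\exp(\eta u_t^T\bar g_t+2M\eta^2).
\]
Thus $\Phi_t\exp(-\eta\sum_{k\le t}u_k^T\bar g_k-2M\eta^2t)$ is a supermartingale
started at $p$. At $t=m$ it is at most $p^3$, with probability at least
$1-p^{-2}$. Since $2\Phi_m\ge\exp(\eta\|S_m\|_\infty)$, we obtain
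\begin{equation}\label{pot}
\|S_m\|_\infty/m\le A_0\eta+m^{-1}\textstyle\sum_tu_t^T\bar g_t .
\end{equation}
Put $\bar\delta=m^{-1}\sum_t\delta_t$. By the last bound in \eqref{clip}, applied
conditionally, with probability at least $1-2p^{-2}$,
\begin{equation}\label{mart}
\|S_m/m-\Sigma(\Delta-\bar\delta)\|_\infty\le A_0\eta .
\end{equation}
Since $p\ge n$, inequalities \eqref{pot} and \eqref{mart} hold for all radii with
probability at least $1-C/p$. Write $B_R=\|\Sigma(\bar\delta-\Delta)\|_\infty$.
Combining \eqref{black}--\eqref{mart} with the convexity of
$\delta\mapsto\ip\delta{\delta-\Delta}$ gives
\begin{equation}\label{key}
B_R+R^{-1}\ip{\bar\delta}{\bar\delta-\Delta}\le2A_0\eta .
\end{equation}

\medskip\noindent\textbf{Step 3: the selected radius.} The inner product in
\eqref{key} has two lower bounds. First, it is at least
$-\|\Delta\|_\Sigma^2/4\ge-K^3$. So $B_R\le2A_0\eta+K^3\kappa\eta$ for the largest
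radius. Second, it equals
\[
\|\bar\delta-\Delta\|_\Sigma^2+\ip\Delta{\bar\delta-\Delta}\ge-\|\Delta\|_1B_R .
\]
So $B_R\le4A_0\eta$ whenever $R\ge2\|\Delta\|_1$. If $A\ge5A_0+K^3$, then by
\eqref{mart} all these radii pass the test in step 3 of the algorithm.

The selected radius therefore passes the test, and \eqref{mart} gives (i),
because $\hat v-v=\bar\delta-\Delta$. The smallest radius is at most $2\eta$, so the
selected one is at most $\max(4\|\Delta\|_1,2\eta)$. Hence
$\|\hat v-v\|_1\le5\|\Delta\|_1+2\eta$, and (ii) follows from \eqref{init}. Finally,
$\|\hat v\|_1\le1/(\kappa^2\eta)+1/(\kappa\eta)$, and by (i) and \eqref{key},
\[
\ip{\hat v}{\hat v-v}=\ip{v^0}{\hat v-v}+\ip{\bar\delta}{\bar\delta-\Delta}
\le\frac{C\kappa\eta}{\kappa^2\eta}+2A_0R\eta\le\frac C\kappa. \qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:rate}}

Work on the event of Proposition~\ref{prop:pilot} for both pilots. Apply (i) to
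one factor in \eqref{bias} and (ii) to the other. Conditionally on the training
sample,
\begin{equation}\label{rem}
|\hat\beta_1+\E U-\beta_1|\le C\kappa^3\eta^2\min(s_\beta,s_\omega)
\le C\kappa^4\min(s_\beta,s_\omega)L/n .
\end{equation}
Put $q=2+\alpha/2$. H\"older's inequality gives $\|U\|_{L^q}\le C$, so (a) follows
from Chebyshev's inequality.

For (b), let $G$ be any function of one observation with
$\|G\|_{L^q}\le C(\log n)^C$, and put $\sigma_n^2=\Var G$. Then
\begin{equation}\label{clt}
\sqrt N(\EN-\E)G=\sigma_n\Xi_n+o_p(1),\qquad\Xi_n\to_dN(0,1).
\end{equation}
Indeed, when $\sigma_n\ge1/\log n$, Lyapunov's theorem applies to the standardized
sum. When $\sigma_n<1/\log n$, the left side is $o_p(1)$ and we may take for $\Xi_n$
the standardized sum of the $x_{i1}$. Moreover, the inequality of von Bahr and
Esseen (1965) gives, for any $W$,
\begin{equation}\label{vbe}
\E|(\EN-\E)W|\le CN^{-(1-2/q)}\|W\|_{L^{q/2}} .
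\end{equation}
Hence the sample variance of $G$ is $\sigma_n^2+o_p(1)$. Taking $G=U$ and using
\eqref{rem} proves (b). \qed

\subsection{Proof of Theorem \ref{thm:eff} and Corollary \ref{cor}}

Fix any sequence of training samples in the event of Proposition~\ref{prop:pilot},
and argue conditionally. Note that $N/n\to1$ and that the right side of
\eqref{rem} is $o(n^{-1/2})$.

\medskip\noindent\textbf{Step 1: reduction to the plane.} By (i) and (ii),
$\|\hat\beta-\beta\|_\Sigma^2\le C\kappa^4s_\beta\lambda^2\to0$. By uniform
integrability, $\E[\xi y]\to\mu>0$. Let $\tau^\circ$ be the $\Sigma$-orthogonal
projection of $\tau$ on the span of $\hat\beta$ and $\hat\omega$, rescaled to unit
norm. Then $\|\tau^\circ-\tau\|_\Sigma\to0$. Let $h^\circ$ be a unit vector of this
span orthogonal to $\tau^\circ$. It is also orthogonal to $\tau$. Put
\[
\zeta=x^T\tau^\circ,\qquad w=x^Th^\circ,\qquad\mu^\circ=\E[\zeta y],\qquad
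z=y-\mu^\circ\zeta .
\]
If the span is a line, all terms containing $w$ are absent. The variables $\zeta$
and $w$ are standard normal, and $w$ is independent of $(\zeta,y)$. Also
$\E[\zeta z]=0$, $\mu^\circ\to\mu$, and the law of $(\zeta,y)$ tends to $Q$.

Write $x^T\hat\omega=d_1\zeta+d_2w$. We claim that
\begin{equation}\label{d}
d_1\to\tau_*,\qquad\limsup d_2^2\le\Omega^*-\tau_*^2 .
\end{equation}
By \eqref{l1}, $\|\tau\|_1\le C\sqrt{s_\beta}$. So by (i),
$|\ip{\hat\omega}\tau-\tau_1|\le C\kappa\eta\sqrt{s_\beta}\to0$, which proves the
first claim. By (iii), $\lambda\|\hat\omega\|_1\le1/\kappa\to0$ and
\[
d_1^2+d_2^2=\|\hat\omega\|_\Sigma^2
\le2\hat\omega_1-\|\hat\omega\|_\Sigma^2+2C/\kappa\le\Omega^*+o(1).
\]
This proves the second.

\medskip\noindent\textbf{Step 2: expansion of the controls.} The sample Gram
matrix of $(\zeta,w)$ is $\mathrm{Id}+O_p(N^{-1/2})$. The least squares coefficient
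of $y$ on $(\zeta,w)$ is $(\mu^\circ,0)+\EN[(\zeta,w)z]+O_p(1/N)$. The estimator does
not depend on the sign of $\hat w$, so we may write
\[
\hat\xi=(1+\epsilon_1)\zeta+\epsilon_2w,\qquad
\hat w=\epsilon_3\zeta+(1+\epsilon_4)w,\qquad \epsilon_l=O_p(N^{-1/2}).
\]
The relations $\EN\hat\xi^2=1$ and $\EN[\hat wy]=0$ give, up to errors $O_p(1/N)$,
\[
\epsilon_1=-\tfrac12\EN[\zeta^2-1],\qquad
\epsilon_2=\EN[wz]/\mu^\circ,\qquad \epsilon_3=-\EN[wy]/\mu^\circ .
\]
For $\varphi\in\mathcal T$ evaluated at $(y,\zeta)$, and for $\chi$ in the span of
the $\chi_j$, define the mean-zero variables
\begin{align*}
C_\varphi&=w\{\varphi-\E[\zeta\varphi]\zeta-\E[\zeta\varphi-w^2\varphi']z/\mu^\circ\},\\
C_\chi&=\chi(\zeta)-\E\chi(Z)-\tfrac12\E[Z\chi'(Z)](\zeta^2-1).
\end{align*}
Let $\mathbf C$ be the vector of the $C_{\varphi_j}$ and $C_{\chi_j}$, $j\le J$.

Since $\EN[\hat w\hat\xi]=\EN[\hat w\hat z]=0$ and $\EN\hat\xi^2=1$, we have
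\[
\EN\hat C_j=\EN[\hat w\varphi_j(y,\hat\xi)],\qquad
\EN\hat C_{J+j}=\EN\chi_j(\hat\xi)-\E\chi_j(Z).
\]
Each $\varphi_j$ and its first two $t$-derivatives are bounded by $1$. Expand to
first order in the $\epsilon_l$ and replace their coefficients by expectations.
Terms that are odd in $w$ have mean zero. Uniformly in $j\le J$, we obtain
\begin{align*}
\EN\hat C_j&=\EN[w\varphi_j]+\epsilon_3\E[\zeta\varphi_j]+\epsilon_2\E[w^2\varphi_j']
+O_p(\sqrt J/N),\\
\EN\hat C_{J+j}&=\EN\chi_j(\zeta)-\E\chi_j(Z)+\epsilon_1\E[Z\chi_j'(Z)]+O_p(\sqrt J/N).
\end{align*}
Substituting the $\epsilon_l$ and $y=z+\mu^\circ\zeta$ gives the first bound below.
The second follows from the same derivative bounds, since each empirical
coefficient in $\hat C_j$ is within $O_p(\sqrt{J/N})$ of its population value.
\begin{equation}\label{ctrl}
\max_{j\le2J}|\EN(\hat C_j-\mathbf C_j)|=O_p(\sqrt J/N),\qquad
\max_{j\le2J}\EN(\hat C_j-\mathbf C_j)^2=O_p(J/N).
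\end{equation}

\medskip\noindent\textbf{Step 3: asymptotic normality.} Let
$\theta=(\E[\mathbf C\mathbf C^T]+J^{-1}\mathrm{Id})^{-1}\E[\mathbf CU]$. It minimizes
\begin{equation}\label{ridge}
\Var(U-\theta^T\mathbf C)+\|\theta\|_2^2/J ,
\end{equation}
so $\|\theta\|_2^2\le J\,\Var U$. The variables $U$ and $\mathbf C_j$ are bounded in
$L^q$, and the inverse matrices defining $\theta$ and $\hat\theta$ have norm at most
$J$. Therefore \eqref{vbe} and \eqref{ctrl} give
$\|\hat\theta-\theta\|_2=O_p(J^CN^{-c})$. Also
$\|\EN\mathbf C\|_2=O_p(\sqrt{J/N})$. As $J\le\log n$, it follows from \eqref{rem} and
\eqref{ctrl} that
\[
\sqrt n(\tilde\beta_1^{\,\rm eff}-\beta_1)=\sqrt N(\EN-\E)G+o_p(1),\qquad
G=U-\theta^T\mathbf C .
\]
Likewise, $\hat\nu_n^2$ differs from the sample variance of $G$ by $o_p(1)$. By
\eqref{clt} and \eqref{vbe}, statement \eqref{normal} holds with $\nu_n^2=\Var G$.

\medskip\noindent\textbf{Step 4: the variance.} Fix $\varphi\in\mathcal T$ with
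$D(\varphi)\ne0$. Such a function exists because $D(\sin(ky)/k)\to\mu$ as $k\to0$.
Fix also $\chi$ in the span of the $\chi_j$. For large $n$,
\[
U+\frac{d_2\mu}{D(\varphi)}C_\varphi-d_1C_\chi
\]
has the form $U-\theta_*^T\mathbf C$ with $\|\theta_*\|_2$ bounded. Up to an error that
tends to zero in $L^2$, we have $U=(d_1\zeta+d_2w)z$, and the last display equals
\[
d_2\,\frac{\mu\,w(\varphi-\E[\zeta\varphi]\zeta)}{D(\varphi)}+d_1(\zeta z-C_\chi).
\]
The two summands are uncorrelated. We compare $\theta$ with $\theta_*$ in
\eqref{ridge}, and use \eqref{d}, weak convergence and the $L^q$ bounds. This gives
\[
\limsup\nu_n^2\le(\Omega^*-\tau_*^2)\,\frac{\mu^2\E\varphi^2}{D(\varphi)^2}
+\tau_*^2\,\E\big(\xi(y-\mu\xi)-C_\chi\big)^2,
\]
where the expectations are under $Q$ and $C_\chi$ is evaluated at $\xi$.

The infimum over $\varphi$ of $\E\varphi^2/D(\varphi)^2$ is $1/I$. For the second
term, Stein's identity gives $\E[Z\chi'(Z)]=\E[(Z^2-1)\chi(Z)]$. So $C_\chi$ is the
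projection of $\chi$ on the orthogonal complement of $\{1,\xi^2-1\}$ in
$L^2(N(0,1))$, and the $C_\chi$ are dense in that complement. Now
\[
\xi(y-\mu\xi)=\xi e+\xi(\E[y\mid\xi]-\mu\xi).
\]
The first summand is orthogonal to all functions of $\xi$. The second has mean
zero, and its projection on $\xi^2-1$ is $\frac{\sqrt6}2\mu_3(\xi^2-1)$. The infimum
over $\chi$ is therefore $\E[\xi^2e^2]+3\mu_3^2$. This proves the theorem. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.} In (a), the bias
\eqref{bias} vanishes, $d_1\to\tau_*$ and $d_1^2+d_2^2=\omega_1$. The added control has
mean exactly zero and differs from $\zeta^2-1$ by $o(1)$ in $L^q$. Including a
multiple of it in Step 4 removes the term $3\mu_3^2$.

In (b), reflection along $h^\circ$ shows that $(\zeta,w,y)$ and $(\zeta,-w,y)$ have
the same law. Also $(\zeta,w)$ is subgaussian with identity covariance. Steps 1--3
use nothing else about the design for the controls $C_\varphi$. In Step 4 take
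$\chi=0$ and replace $D(\varphi)$ by $\E[\xi\varphi-w^2\varphi']$. The two summands
remain uncorrelated by reflection, and their variances give the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $Q_Y$ be the law of $y$ under $Q$. The next lemma says that finite information
implies the regularity needed for a local minimax bound.

\begin{lemma}\label{lem:score}
Suppose that $I<\infty$. There is $\ell\in L^2(Q)$ with $\E\ell^2=I$,
$\E[\ell\mid\xi]=0$ and $\mu=\E[e\ell]$. For $Q_Y$-almost every $y$, the law of
$\xi$ given $y$ has a density $\pi(t\mid y)$ whose square root is absolutely
continuous, with $\partial_t\sqrt\pi=\frac12(\ell-t)\sqrt\pi$.
\end{lemma}

\begin{proof}
By the Riesz theorem, $D(\varphi)=\E[\varphi\ell]$ on $\mathcal T$ for some $\ell$ with
$\E\ell^2=I$. Stein's identity gives $D(\varphi)=0$ when $\varphi$ depends only on
$t$, so $\E[\ell\mid\xi]=0$. Taking $\varphi=\sin(ky)/k$ and $k\to0$ gives
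$\mu=\E[y\ell]=\E[e\ell]$.

The identity $\E\varphi'=-\E[(\ell-\xi)\varphi]$ extends by continuity to all
$\varphi=\exp(\mathrm ik_1y+\mathrm ik_2t)$. By uniqueness of Fourier transforms in
$y$, for almost every $y$,
\[
\mathrm ik\,\E[\exp(\mathrm ik\xi)\mid y]=-\E[(\ell-\xi)\exp(\mathrm ik\xi)\mid y]
\]
for all rational $k$, and hence for all real $k$. So the distributional derivative
of $Q(dt\mid y)$ is the finite measure $(\ell-t)Q(dt\mid y)$. It follows that
$Q(dt\mid y)$ has a density $\pi$, which is absolutely continuous with
$\pi'=(\ell-t)\pi$. Differentiate $\sqrt{\pi+\epsilon}$ and let $\epsilon\downarrow0$,
using dominated convergence.
\end{proof}

\noindent\textbf{Part (a).} We may work along a subsequence and set $P_n'=P_n$ off
it. Recall that $\|\tau\|_1\le C\sqrt{s_\beta}=o(1/\lambda)$. The choice $h=\tau_1\tau$
then shows that $\Omega^*\ge\tau_*^2$. Assume for now that $\Omega^*>\tau_*^2$ and
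$I<\infty$.

Along a subsequence there are vectors $\tilde h$ with $\lambda\|\tilde h\|_1\to0$ and
$2\tilde h_1-\|\tilde h\|_\Sigma^2\to\Omega^*$. Write $\tilde h=h'+t\tau$ with
$\ip{h'}\tau=0$. Then $t$ is bounded. Since $2t\tau_1-t^2\le\tau_1^2$,
\[
2h_1'-\|h'\|_\Sigma^2\ge\Omega^*-\tau_*^2-o(1).
\]
Thus $\|h'\|_\Sigma$ is bounded away from zero. The unit vector
$h=h'/\|h'\|_\Sigma$ satisfies $\lambda\|h\|_1\to0$ and
$h_1^2\ge2h_1'-\|h'\|_\Sigma^2$. Passing to a further subsequence, we have
$h_1\to h_*$ with $h_*^2\ge\Omega^*-\tau_*^2$. Put $w=x^Th$.

\emph{The submodel.} Let $k(t,y)$ be bounded, with $\E[k\mid\xi]=0$ and $\E k^2>0$.
For small $a\in\R^3$ define $P_{n,a}$ as follows. The design is Gaussian with
precision matrix $\Sigma^{-1}+a_2\tau\tau^T$. Given $x$, the response has law
\[
(1+a_3k(\xi_a,y))\,Q(dy\mid\xi_a),\qquad \xi_a=\xi\cos a_1+w\sin a_1 .
\]
The part of $x$ orthogonal to $\xi$ and $w$ is independent of $(\xi,w,y)$, and its
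law does not depend on $a$. The likelihood ratios are therefore those of a fixed
model for $(\xi,w,y)$.

We check that this model is differentiable in quadratic mean at $a=0$. Let $\phi$
be the standard normal density and $H=\sqrt{\pi(\xi\mid y)\phi(w)}$. Let $O_{a_1}$ be
the strongly continuous unitary group that rotates $(\xi,w)$ in
$L^2(d\xi\,dw\,dQ_Y)$. The square root of the density is $r_{a_2}H_a$, where
\[
r_{a_2}=(1+a_2)^{1/4}\exp(-a_2\xi^2/4),\qquad
H_a=O_{a_1}\big[\sqrt{1+a_3k}\,H\big].
\]
By Lemma~\ref{lem:score}, $w\partial_\xi H-\xi\partial_wH=w\ell H/2$, which is in
$L^2$. Hence $H_a=H+\frac12(a_1w\ell+a_3k)H+o(|a|)$ in $L^2$. Under each density
$H_a^2$ the variable $\xi$ is standard normal. This gives
$\|(r_{a_2}-1+a_2(\xi^2-1)/4)H_a\|=o(a_2)$ and, by the Cauchy--Schwarz inequality,
$\|(\xi^2-1)(H_a-H)\|\to0$. So the model is differentiable in quadratic mean, with
scores
\[
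w\ell,\qquad-(\xi^2-1)/2,\qquad k .
\]
They are orthogonal, with variances $I$, $1/2$ and $\E k^2$.

\emph{The parameter.} Under $P_{n,a}$ we have $\xi_a\sim N(0,v)$, where
$v=\cos^2a_1/(1+a_2)+\sin^2a_1$. Moreover
\[
\beta_a=\mu(v,a_3)(\tau\cos a_1+h\sin a_1),\qquad \mu(v,a_3)=\E_a[\xi_ay]/v .
\]
The function $\mu(v,a_3)$ is smooth near $(1,0)$ and does not depend on $n$.
Differentiating the $N(0,v)$ density shows that its partial derivatives there are
$\frac{\sqrt6}2\mu_3$ and $\E[\xi ek]$. Therefore
\[
\sqrt n(\beta_{a/\sqrt n,1}-\beta_1)\to
a_1\mu h_*-a_2\tfrac{\sqrt6}2\mu_3\tau_*+a_3\tau_*\E[\xi ek].
\]
Let $\mathcal N$ consist of the sequences $(P_{n,a/\sqrt n})$, over all $a$ and $k$.
The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem
3.11.5), with the loss $1\{|\cdot|>r\}$, gives the claimed inequality with $V$
replaced by
\[
\frac{\mu^2h_*^2}{I}+3\mu_3^2\tau_*^2+\tau_*^2\frac{(\E[\xi ek])^2}{\E k^2}.
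\]
Bounded $k$ with $\E[k\mid\xi]=0$ approximate $\xi e$ in $L^2$, so the supremum over
$k$ is at least $V$. If $I=\infty$ or $\Omega^*=\tau_*^2$, omit $a_1$ and $w$, and use
densities with respect to $Q$. If $e=0$, omit $a_3$.

\emph{Membership in the model.} Along each of these sequences, the $\ell_1$ changes
in $\beta$ and $\omega$ are $O((\|\tau\|_1+\|h\|_1)/\sqrt n)$. Since
$s(u+u')\le s(u)+\|u'\|_1/\lambda$, the sparsities increase by
\[
O\big(\lambda(\|\tau\|_1+\|h\|_1)\sqrt n/L\big)=o(\sqrt n/L).
\]
So condition 1 holds, and a single $\kappa$ serves all sequences if also
$\kappa^4\lambda(\|\tau\|_1+\|h\|_1)\to0$. The limits $Q$ and $\tau_*$ are unchanged.
So is $\Omega^*$, because the change in $\Sigma$ tends to zero in operator norm.
H\"older's inequality gives (A) with $\alpha/2$ and a larger $K$. \qed

\medskip\noindent\textbf{Part (b).} Let $x'=(x_3,\dots,x_p)$ and
$a^2=\min(\epsilon,1)/8$. Let $\delta\in\R^{p-2}$ have $k$ entries equal to $a\lambda$
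and the rest zero, so that $d=\|\delta\|_2^2=a^2kL/n\le1/8$. Under $P_\delta$, the
vector $(x_2,x')$ is standard normal and, given it,
\[
(x_1,\,y-x_2)\sim N\big((\delta^Tx')\mathbf 1,\ \mathrm{Id}-d\,\mathbf 1\mathbf 1^T\big),
\qquad\mathbf 1=(1,1)^T .
\]
This is a Gaussian linear model satisfying (A), with
\[
\beta_1=-\frac d{1-d},\qquad\beta=(\beta_1,1,(1-\beta_1)\delta),\qquad
\omega=\frac{(1,0,-\delta)}{1-d}.
\]
Under $P_0$, the same law with $\delta=0$, we have $\beta_1=0$. For centered Gaussian
laws with covariances $\mathrm{Id}+B$ and $\mathrm{Id}+B'$, the product of the
likelihood ratios to $N(0,\mathrm{Id})$ has mean $\det(\mathrm{Id}-BB')^{-1/2}$. For
$P_\delta$ and $P_{\delta'}$ this equals $(1-2\delta^T\delta')^{-1}$. Let the supports
$S,S'$ of $\delta,\delta'$ be independent and uniform. The $\chi^2$ divergence of the
mixture from $P_0^n$ satisfies
\[
1+\chi^2=\E(1-2\delta^T\delta')^{-n}\le\E\,p^{4a^2|S\cap S'|}
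\le\exp\big(k^2p^{4a^2}/(p-2)\big)\to1 .
\]
The last inequality compares the hypergeometric law with the binomial. \qed

\medskip\noindent\textbf{Part (c).} Let $k=\lfloor\gamma n/L\rfloor$ for a small
constant $\gamma\le c_1$. In this part, constants may depend on $\epsilon$ and $c_1$.
By the sparse Varshamov--Gilbert bound (see Raskutti et al., 2011), for any
$\varrho>0$ there is a set $F$ of $k$-sparse vectors in $\R^{p-1}$, of norm $\varrho$
and pairwise distance at least $\varrho/2$, with
$\log|F|\ge ck\log(p/k)\ge c'n$. Draw $\beta_{-1}$ uniformly from $F$. Write
$Y=X_1\beta_1+X_{-1}\beta_{-1}+\varepsilon$, where $X_1$ is the first column of the
design matrix. A bar denotes conditional expectation given
$(X_{-1},\,X_{-1}\beta_{-1}+\varepsilon)$.

The pairwise Kullback--Leibler divergences are at most $2n\varrho^2$. For a small
constant $\varrho$, Fano's inequality shows that every rule misidentifies
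$\beta_{-1}$ with probability at least $1/2$. By \eqref{RE} with $m=n$, for small
$\gamma$ the vectors $X_{-1}u$, $u\in F$, are $c\varrho\sqrt n$-separated with
probability tending to one. Consider the rule that selects the one nearest to
$X_{-1}\bar\beta_{-1}$. Its error probability shows that, for some $c''>0$,
\[
\E\|\varepsilon-\bar\varepsilon\|_2^2
=\E\|X_{-1}(\beta_{-1}-\bar\beta_{-1})\|_2^2\ge c''n .
\]
In the mixture model, the score for $\beta_1$ is $X_1^T\bar\varepsilon$, and
$\bar\varepsilon$ is independent of $X_1$. At every $\beta_1$, the Fisher information
is thus
\[
\E\|\bar\varepsilon\|_2^2=n-\E\|\varepsilon-\bar\varepsilon\|_2^2\le(1-c'')n .
\]
Hence the mixture densities at $\beta_1=0$ and $\beta_1=t/\sqrt n$ satisfy
$\int(\sqrt{p_0}-\sqrt{p_{t/\sqrt n}})^2\le(1-c'')t^2/4$.

By hypothesis, $\sqrt nT_n$ tends to $N(0,W)$ and $N(t,W)$ under these two
mixtures. The Hellinger distance does not increase under measurable maps, and it
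is lower semicontinuous for weak convergence. So $W>0$ and
\[
2\big(1-\exp(-t^2/(8W))\big)\le(1-c'')t^2/4 .
\]
Letting $t\to0$ gives $W\ge1/(1-c'')$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item P. C. Bellec. Observable adjustments in single-index models for regularized
M-estimators. arXiv:2204.06990, 2022.
\item P. C. Bellec and C.-H. Zhang. De-biasing the lasso with degrees-of-freedom
adjustment. \emph{Bernoulli}, 28, 2022.
\item D. Blackwell. An analog of the minimax theorem for vector payoffs.
\emph{Pacific J. Math.}, 6, 1956.
\item J. Bradic, V. Chernozhukov, W. K. Newey and Y. Zhu. Minimax semiparametric
learning with approximate sparsity. arXiv:1912.12213, version of 2025.
\item J. Bradic, J. Fan and Y. Zhu. Testability of high-dimensional linear models
with nonsparse structures. \emph{Ann. Statist.}, 50, 2022.
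\item D. R. Brillinger. A generalized linear model with ``Gaussian'' regressor
variables. In \emph{A Festschrift for Erich L. Lehmann}, 1982.
\item P. B\"uhlmann and S. van de Geer. High-dimensional inference in misspecified
linear models. \emph{Electron. J. Stat.}, 9, 2015.
\item T. T. Cai and Z. Guo. Confidence intervals for high-dimensional linear
regression: minimax rates and adaptivity. \emph{Ann. Statist.}, 45, 2017.
\item E. Cand\`es and T. Tao. The Dantzig selector. \emph{Ann. Statist.}, 35, 2007.
\item G. Chamberlain. Asymptotic efficiency in estimation with conditional moment
restrictions. \emph{J. Econometrics}, 34, 1987.
\item M. Delecroix, W. H\"ardle and M. Hristache. Efficient estimation in
conditional single-index regression. \emph{J. Multivariate Anal.}, 86, 2003.
\item Y. Deshpande, A. Javanmard and M. Mehrabi. Online debiasing for adaptively
collected high-dimensional data with applications to time series analysis.
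arXiv:1911.01040, 2019.
\item H. Eftekhari, M. Banerjee and Y. Ritov. Inference in high-dimensional
single-index models under symmetric designs. \emph{J. Mach. Learn. Res.}, 22, 2021.
\item P. J. Huber. Robust estimation of a location parameter. \emph{Ann. Math.
Statist.}, 35, 1964.
\item A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing
for high-dimensional regression. \emph{J. Mach. Learn. Res.}, 15, 2014.
\item A. Javanmard and A. Montanari. Debiasing the lasso: optimal sample size for
Gaussian designs. \emph{Ann. Statist.}, 46, 2018.
\item M. P. Kim, A. Ghorbani and J. Zou. Multiaccuracy: black-box post-processing
for fairness in classification. \emph{Proc. AIES}, 2019.
\item J. Kivinen and M. K. Warmuth. Exponentiated gradient versus gradient descent
for linear predictors. \emph{Inform. and Comput.}, 132, 1997.
\item K.-C. Li and N. Duan. Regression analysis under link violation. \emph{Ann.
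Statist.}, 17, 1989.
\item L. Liu, X. Wang and Y. Wang. Root-$n$ consistent semiparametric learning with
high-dimensional nuisance functions under minimal sparsity. arXiv:2305.04174, 2023.
\item P.-L. Loh and M. J. Wainwright. High-dimensional regression with noisy and
missing data: provable guarantees with nonconvexity. \emph{Ann. Statist.}, 40, 2012.
\item Y. Ma and L. Zhu. Efficient estimation in sufficient dimension reduction.
\emph{Ann. Statist.}, 41, 2013.
\item G. Raskutti, M. J. Wainwright and B. Yu. Minimax rates of estimation for
high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Trans. Inform.
Theory}, 57, 2011.
\item Z. Ren, T. Sun, C.-H. Zhang and H. H. Zhou. Asymptotic normality and
optimalities in estimation of large Gaussian graphical models. \emph{Ann.
Statist.}, 43, 2015.
\item K. Sawaya, Y. Uematsu and M. Imaizumi. High-dimensional single-index models:
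link estimation and marginal inference. arXiv:2404.17812, 2024.
\item S. van de Geer. On the asymptotic variance of the debiased lasso.
\emph{Electron. J. Stat.}, 13, 2019.
\item S. van de Geer, P. B\"uhlmann, Y. Ritov and R. Dezeure. On asymptotically
optimal confidence regions and tests for high-dimensional models. \emph{Ann.
Statist.}, 42, 2014.
\item A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical
Processes}. Springer, 1996.
\item B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a
sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36, 1965.
\item J. Xu, Y. Jia, Y. Chen and X. Chen. Finite-smoothing efficiency and inference
in single-index models. arXiv:2611.22384, 2026.
\item C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional
parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B}, 76, 2014.
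\end{list}

\end{document}
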